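\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof for almost commuting unitary matrices]{Almost commuting unitary matrices:\\ a short proof with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A27, 47A55.}

\begin{document}

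\begin{abstract}
Dor-On, Hall, and Kachkovskiy showed that unitary matrices $u,v$ with zero winding number lie within $C\|[u,v]\|^{2/15}$ of a commuting unitary pair, with $C$ independent of the dimension. We give a short proof of their theorem, which also raises the exponent to its optimal value $1/2$. Like theirs, the proof is a reduction to the Kachkovskiy--Safarov estimate for almost normal matrices. That estimate is applied twice, and everything else is elementary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\|\cdot\|$ is the operator norm and $[a,b]=ab-ba$. The following problem goes back to Halmos \cite{Halmos}.

\begin{question}\label{q_halmos}
Fix a class of matrices. If two contractions $a,b$ of that class have a small commutator, must they be close to a commuting pair of the same class, uniformly in the size of the matrices?
\end{question}

For Hermitian matrices the answer is yes, by a theorem of Lin \cite{Lin}, whose proof was later shortened by Friis and R{\o}rdam \cite{FR}. Quantitative versions were studied by Hastings \cite{Hastings}, and Kachkovskiy and Safarov \cite{KS} bounded the distance by $C\|[a,b]\|^{1/2}$, which is the correct order.

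\subsection{Unitary pairs: earlier work and the main result}\hfill\newline

For unitary matrices the answer to Question \ref{q_halmos} is no, as Voiculescu \cite{Voiculescu} showed. Exel and Loring \cite{EL} explained his example by an integer invariant. If $u,v\in\U(n)$ and $\|[u,v]\|<2$, then
\begin{equation}\label{eq_winding}
t\mapsto\det\big(t\,uv+(1-t)\,vu\big),\qquad t\in[0,1],
\end{equation}
is a loop in $\bC\setminus\{0\}$. Its winding number $w(u,v)$ vanishes for all pairs close to commuting ones. Gong and Lin \cite{GL} and Eilers, Loring, and Pedersen \cite{ELP} proved, without a rate, that there is no other obstruction. The first rate, $C\|[u,v]\|^{2/15}$, is due to Dor-On, Hall, and Kachkovskiy \cite[Theorem 1.2]{DHK}. By another method, Herrera \cite{Herrera} obtained the exponent $1/8$, together with versions that preserve symmetries. We prove the following.

\begin{thm}\label{th_main}
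Let $u,v\in\U(n)$ satisfy $\|[u,v]\|<2$ and $w(u,v)=0$. Then there are commuting $u',v'\in\U(n)$ with
$$
\|u-u'\|+\|v-v'\|\le C\|[u,v]\|^{1/2},
$$
where $C$ is an absolute constant.
\end{thm}

Since $\delta^{1/2}\le2\delta^{2/15}$ for $0\le\delta\le2$, this contains the theorem of \cite{DHK}. The exponent $1/2$ cannot be increased; see Remark \ref{rem_sharp}.

It helps to picture two almost commuting unitaries as a torus, and a Hermitian matrix that almost commutes with a unitary as a cylinder. On the cylinder, the problem reduces at once to \cite{KS}. Our first step cuts the torus open along the circle $u=-1$, leaving the opposite half untouched. Let $\bT\subset\bC$ be the unit circle, and put
$$
\cR:=\{\psi\in C^\infty(\bT;\bC)\colon\ \psi(\zeta)=0\text{ whenever }\operatorname{Re}\zeta\le0\}.
$$

\begin{lem}\label{lemma_cut}
Let $u,v$ be as in Theorem $\ref{th_main}$. Then there are a Hermitian matrix $x$ with $\|x\|\le\pi$ and a unitary matrix $\tilde v$ such that
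\begin{equation}\label{eq_agree}
\psi(e^{ix})=\psi(u),\qquad \tilde v\,\psi(u)=v\,\psi(u)\qquad\text{for all }\psi\in\cR,
\end{equation}
and $\|[x,\tilde v]\|\le C\|[u,v]\|$, where $C$ is an absolute constant.
\end{lem}

The second step says that such a cylinder is all that one needs.

\begin{thm}\label{th_glue}
Let $u,v,\tilde v\in\U(n)$ and a Hermitian matrix $x$ with $\|x\|\le\pi$ satisfy \eqref{eq_agree}. If $\|[u,v]\|\le\delta$ and $\|[x,\tilde v]\|\le\delta$, then there are commuting $u',v'\in\U(n)$ with
$$
\|u-u'\|+\|v-v'\|\le C\delta^{1/2},
$$
where $C$ is an absolute constant.
\end{thm}

\noindent{\bf Proof of Theorem \ref{th_main}.} Take $x,\tilde v$ from Lemma \ref{lemma_cut}, and apply Theorem \ref{th_glue} with $\delta$ equal to the larger of $\|[u,v]\|$ and $\|[x,\tilde v]\|$.\qed

\medskip

The proof in \cite{DHK} constructs a homotopy from one of the unitaries to the identity with control of the commutator, and uses it to identify $w$ with the isospectral invariant of \cite{BEEK}. It then amplifies the pair along the homotopy, opens a small spectral gap, and returns to the original dimension in two stages. None of these constructions is needed here. We never enlarge the space, and all our cutoff functions are independent of $\delta$, so there are no parameters to balance. Several of the ideas do have earlier sources.
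\begin{enumerate}
\item The reduction from the cylinder to almost normal matrices (Lemma \ref{lemma_cylinder}) is that of Hastings and Loring \cite{HL}; see also \cite[Proposition 4.1]{DHK}.
\item The count of eigenvalues in Section \ref{s_cut} is a form of the isospectral invariant of \cite{BEEK}. We match it with $w(u,v)$ by a determinant computation modeled on Exel's trace formula \cite[Lemma 3.1]{Exel}.
\item The closest precedent for the overall strategy is \cite{Herrera}. There, halves of the torus are compared with spheres, and almost invariant projections for many short arcs are carried back to the torus. We use a cylinder, and carry back a single projection.
\item Compressing by an almost invariant projection affects commutators and unitarity only to second order. We take this observation from \cite[Proposition 2.11 and Lemma 2.12]{DHK}. It is the reason why two applications of \cite{KS} cost only one square root.
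\end{enumerate}
The only result that we use without proof is the estimate of \cite{KS}, stated as Proposition \ref{prop_KS}. It is also an input to \cite{DHK} and \cite{Herrera}.

\subsection{Structure of the paper}\hfill\newline

Section \ref{s_prelim} contains standard estimates for functions of matrices and the case of the cylinder. Lemma \ref{lemma_cut} is proved in Section \ref{s_cut}. Theorem \ref{th_glue} is proved in Section \ref{s_glue}, which ends with the example showing sharpness.

\section{Preliminaries}\label{s_prelim}

We write $O(\eta)$ for a matrix, possibly rectangular, whose norm is at most $\eta$ times an absolute constant. Each auxiliary function below is chosen once, independently of the matrices and their size, so constants that depend on it are absolute. Projections are orthogonal, $\bone$ is the identity, and blocks of dimension zero are to be ignored.

\subsection{Smooth functions of matrices}\hfill\newline

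The next lemma is well known. It bounds differences when $t=\bone$, and commutators when $a=b$.

\begin{lem}\label{lemma_smooth}
Let $a,b$ be square matrices, and let $t$ be a matrix for which $at-tb$ is defined.
\begin{itemize}
\item[$(i)$] If $a,b$ are unitary and $f\in C^\infty(\bT)$, then $\|f(a)t-tf(b)\|\le C_f\|at-tb\|$, where $C_f$ depends only on $f$.
\item[$(ii)$] If $a,b$ are Hermitian, then $\|e^{ia}t-te^{ib}\|\le\|at-tb\|$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), telescoping gives $\|a^kt-tb^k\|\le|k|\,\|at-tb\|$ for $k\in\bZ$. If $f(\zeta)=\sum_kf_k\zeta^k$, we may therefore take $C_f=\sum_k|kf_k|$. For (ii), integrate
$$
\frac{d}{ds}\,e^{isa}\,t\,e^{i(1-s)b}=ie^{isa}(at-tb)e^{i(1-s)b}
$$
over $0\le s\le1$.
\end{proof}

\subsection{Almost normal matrices and the cylinder}\hfill\newline

The following is the matrix case of \cite[Theorem 1.1]{KS}; see \cite[Remark 1.3]{KS}.

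\begin{prp}[Kachkovskiy--Safarov]\label{prop_KS}
For every square matrix $a$ there is a normal matrix $N$ with $\|a-N\|\le C\|[a,a^*]\|^{1/2}$, where $C$ is an absolute constant.
\end{prp}

\begin{lem}\label{lemma_cylinder}
Let $\ep\ge0$, and let $h=h^*$ and $b$ be square matrices with
$$
\|h\|\le2\pi,\qquad\|b\|\le1,\qquad b^*b=\bone+O(\ep^2),\qquad[h,b]=O(\ep^2).
$$
Then there are a Hermitian $h'=h+O(\ep)$ and a unitary $b'=b+O(\ep)$ with $[h',b']=0$.
\end{lem}

\begin{proof}
We may assume that $\ep$ is below a small absolute constant, since otherwise $h'=h$ and $b'=\bone$ will do. Put $m:=h+8\cdot\bone\ge\bone$ and $a:=bm$. The matrices $bb^*$ and $b^*b$ have the same eigenvalues, so $bb^*=\bone+O(\ep^2)$ as well. Hence
$$
a^*a=mb^*bm=m^2+O(\ep^2),\qquad aa^*=bm^2b^*=m^2+O(\ep^2).
$$
Proposition \ref{prop_KS} gives a normal $N=a+O(\ep)$. The Hermitian matrix $d:=|N|-m$ satisfies
$$
|N|d+dm=N^*N-m^2=O(\ep).
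$$
On a unit eigenvector $\xi$ of $d$ with eigenvalue $\lambda$, the quadratic form of the left side equals $\lambda\langle(|N|+m)\xi,\xi\rangle$, which has modulus at least $|\lambda|$. Thus $d=O(\ep)$, and in particular $|N|$ is invertible. As $N$ is normal, the unitary $b':=N|N|^{-1}$ commutes with $h':=|N|-8\cdot\bone=h+d$. Finally,
$$
b'-b=(N-a-b'd)\,m^{-1}=O(\ep).\qedhere
$$
\end{proof}

\section{Cutting the torus and the winding number}\label{s_cut}

In this section we prove Lemma \ref{lemma_cut}. Put $\delta:=\|[u,v]\|$, and write $\hat a:=v^*av$ for any matrix $a$. Thus $\|\hat u-u\|=\delta$.

\subsection{Proof of Lemma \ref{lemma_cut}: a flattened logarithm}\hfill\newline

Write $u=e^{i\theta}$, where $\theta$ is Hermitian with spectrum in $(-\pi,\pi]$. Fix a smooth, odd, nondecreasing function $g$ on $[-\pi,\pi]$ with $g(s)=s$ on $[0,\pi/2]$ and $g(s)=\pi$ on $[3\pi/4,\pi]$. Set
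$$
x:=g(\theta),\qquad k:=\theta-x.
$$
For $\psi\in\cR$ we have $\psi(e^{ig(s)})=\psi(e^{is})$, since both sides vanish if $|s|\ge\pi/2$. This is the first identity in \eqref{eq_agree}. It remains to find $\tilde v$. We may assume that $\delta$ is below a small absolute constant, since otherwise $\tilde v=v$ will do.

Let $r$ be the spectral projection of $\theta$ for $\{|s|\ge3\pi/4\}$. With respect to $\bC^n=\ran(\bone-r)\oplus\ran r$,
$$
x=x_0\oplus\sigma,\qquad\text{where all eigenvalues of }\sigma\text{ are }\pm\pi.
$$
We show that $\hat x$ is close to a matrix of the same form.

Fix a smooth function $\chi$ that equals $1$ on $[-3\pi/4,3\pi/4]$ and vanishes near $\pm\pi$, and put $c:=\chi(\theta)$. As a function of $\zeta=e^{is}$, the function $g(s)$ jumps at $\zeta=-1$. However,
$$
s-g(s),\qquad g(s)^2,\qquad\chi(s),\qquad g(s)\chi(s)
$$
are smooth on all of $\bT$: near $\zeta=-1$, the first is the principal argument of $-\zeta$ and the others are constant. Lemma \ref{lemma_smooth}(i), applied to $\hat u$ and $u$, gives
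\begin{equation}\label{eq_four}
\hat k=k+O(\delta),\qquad\hat x^2=x^2+O(\delta),\qquad\hat c=c+O(\delta),\qquad\hat x\hat c=xc+O(\delta).
\end{equation}
The last two relations imply $(\hat x-x)c=O(\delta)$. Since $c(\bone-r)=\bone-r$, we get $(\hat x-x)(\bone-r)=O(\delta)$, and the same bound holds for the adjoint. Therefore
$$
\hat x=(x_0\oplus\beta)+O(\delta),
$$
where $\beta=\beta^*$ is the compression of $\hat x$ to $\ran r$. Squaring and using the second relation in \eqref{eq_four}, we find $\beta^2=\pi^2\bone+O(\delta)$. Rounding each eigenvalue of $\beta$ to the nearer of $\pm\pi$ thus produces a Hermitian matrix $\tau=\beta+O(\delta)$. Since $e^{i\tau}=-\bone=e^{i\sigma}$, the matrix $y:=x_0\oplus\tau$ satisfies
\begin{equation}\label{eq_y}
y=\hat x+O(\delta),\qquad e^{iy}=e^{ix}.
\end{equation}

\subsection{Proof of Lemma \ref{lemma_cut}: counting eigenvalues}\hfill\newline

We claim that
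\begin{equation}\label{eq_trace}
\Tr\sigma-\Tr\tau=2\pi\,w(u,v).
\end{equation}
Consider the path
$$
\gamma(t):=e^{i((1-t)k+t\hat k)}\,e^{i((1-t)y+t\hat x)},\qquad t\in[0,1].
$$
It runs from $e^{ik}e^{iy}=e^{ik}e^{ix}=u$ to $e^{i\hat k}e^{i\hat x}=\hat u$. By \eqref{eq_four}, \eqref{eq_y}, and Lemma \ref{lemma_smooth}(ii), we have $\gamma(t)=u+O(\delta)$. Hence $\gamma$ stays in the open ball of radius $1$ about $u$, which is convex and consists of invertible matrices. In this ball, $\gamma$ is homotopic with fixed endpoints to the segment
$$
t\hat u+(1-t)u=v^*\big(t\,uv+(1-t)\,vu\big).
$$
Comparing with \eqref{eq_winding}, we see that the loop $\det\gamma$ has winding number $w(u,v)$. On the other hand, $\Tr\hat k=\Tr k$ and $\Tr\hat x=\Tr x$, so
$$
\det\gamma(t)=e^{it\Tr(x-y)}\det u=e^{it(\Tr\sigma-\Tr\tau)}\det u.
$$
This proves \eqref{eq_trace}.

Now we use $w(u,v)=0$. The Hermitian matrices $\sigma$ and $\tau$ have the same size, the same trace, and no eigenvalues other than $\pm\pi$. Hence $\tau=z_0\sigma z_0^*$ for some unitary $z_0$ on $\ran r$. Put
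$$
z:=\bone\oplus z_0,\qquad\tilde v:=vz.
$$
By \eqref{eq_y},
$$
\tilde v^*x\tilde v=z^*\hat xz=z^*yz+O(\delta)=x+O(\delta),
$$
that is, $[x,\tilde v]=O(\delta)$. For $\psi\in\cR$ we have $r\psi(u)=0$, and so $z\psi(u)=\psi(u)$. This gives the second identity in \eqref{eq_agree}.\qed

\section{Commuting approximants}\label{s_glue}

In this section we prove Theorem \ref{th_glue}. Put $\ep:=\delta^{1/2}$. We split $\bC^n$ into two subspaces, and obtain the approximants on each of them from one application of Lemma \ref{lemma_cylinder}.

\subsection{Proof of Theorem \ref{th_glue}: the first cylinder}\hfill\newline

Lemma \ref{lemma_cylinder} gives a Hermitian $x_1=x+O(\ep)$ and a unitary $v_1=\tilde v+O(\ep)$ that commute. Let $u_1:=e^{ix_1}$. By Lemma \ref{lemma_smooth} and \eqref{eq_agree},
\begin{equation}\label{eq_transfer}
\psi(u)=\psi(e^{ix})=\psi(u_1)+O(\ep)\qquad\text{for each fixed }\psi\in\cR.
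\end{equation}
Let $p$ be the spectral projection of $u_1$ for the arc $I:=\{e^{is}\colon|s|\le\pi/4\}$, and let $q:=\bone-p$. Note that $p$ commutes with $u_1$ and $v_1$.

Fix $\psi\in\cR$ equal to $1$ on $I$. Then $\psi(u_1)p=p$, so $\psi(u)p=p+O(\ep)$ by \eqref{eq_transfer}. Using \eqref{eq_transfer} for the function $\zeta\psi(\zeta)$ in the first line below, and \eqref{eq_agree} in the second, we obtain
\begin{equation}\label{eq_first}
\begin{aligned}
up&=u\psi(u)p+O(\ep)=u_1\psi(u_1)p+O(\ep)=u_1p+O(\ep),\\
vp&=v\psi(u)p+O(\ep)=\tilde v\psi(u)p+O(\ep)=v_1p+O(\ep).
\end{aligned}
\end{equation}
Thus $u_1,v_1$ are the required approximants on $\ran p$. Moreover,
$$
upu^*=(up)(up)^*=u_1pu_1^*+O(\ep)=p+O(\ep),
$$
and likewise for $v$. In other words,
\begin{equation}\label{eq_reducing}
[u,p]=O(\ep),\qquad[v,p]=O(\ep).
\end{equation}

\subsection{Proof of Theorem \ref{th_glue}: the second cylinder}\hfill\newline

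Fix a smooth function $\varphi\colon\bT\to[0,2\pi]$ with $e^{i\varphi(\zeta)}=\zeta$ for $\zeta\notin I$, and put $h:=\varphi(u)$. The function $f(\zeta):=\zeta-e^{i\varphi(\zeta)}$ vanishes off $I$, so $f\in\cR$ and $f(u_1)q=0$. By \eqref{eq_transfer} we have $f(u)q=O(\ep)$, that is,
\begin{equation}\label{eq_log}
uq=e^{ih}q+O(\ep).
\end{equation}
Lemma \ref{lemma_smooth}(i) gives $[h,v]=O(\ep^2)$ and, in view of \eqref{eq_reducing}, $[h,p]=O(\ep)$. Hence the off-diagonal blocks $phq$, $qhp$, $pvq$, $qvp$ are all $O(\ep)$. They enter the following identities only in pairs:
\begin{align*}
q-(qvq)^*(qvq)&=(pvq)^*(pvq)=O(\ep^2),\\
[qhq,qvq]&=q[h,v]q-(qhp)(pvq)+(qvp)(phq)=O(\ep^2).
\end{align*}
So Lemma \ref{lemma_cylinder} applies to the compressions of $h$ and $v$ to $\ran q$. It provides a Hermitian $h_2$ and a unitary $v_2$ on $\ran q$ that commute and differ from these compressions by $O(\ep)$.

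Let $j\colon\ran q\to\bC^n$ be the inclusion. Since $phq$ and $pvq$ are $O(\ep)$, we have $hj=jh_2+O(\ep)$ and $vj=jv_2+O(\ep)$. With $u_2:=e^{ih_2}$, equation \eqref{eq_log} and Lemma \ref{lemma_smooth}(ii) now give
\begin{equation}\label{eq_second}
uj=e^{ih}j+O(\ep)=ju_2+O(\ep),\qquad vj=jv_2+O(\ep).
\end{equation}
On $\bC^n=\ran p\oplus\ran q$, define
$$
u':=u_1|_{\ran p}\oplus u_2,\qquad v':=v_1|_{\ran p}\oplus v_2.
$$
These are commuting unitaries. By \eqref{eq_first} and \eqref{eq_second}, $u'=u+O(\ep)$ and $v'=v+O(\ep)$.\qed

\begin{rmk}\label{rem_sharp}
The usual scaling example shows that the exponent in Theorem \ref{th_main} is optimal, already for $n=2$. For small $t>0$, let
$$
u=\begin{pmatrix}\cos t&i\sin t\\ i\sin t&\cos t\end{pmatrix},\qquad v=\begin{pmatrix}e^{it}&0\\0&e^{-it}\end{pmatrix}.
$$
Both matrices are within $t$ of $\bone$, we have $\|[u,v]\|=2\sin^2t$, and $w(u,v)=0$ by continuity in $t$. Suppose that $u',v'$ commute, and let $\rho:=\|u-u'\|+\|v-v'\|$. The identity
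$$
[u,v]=[u-u',v-\bone]+[u'-\bone,v-v']
$$
gives $\sin^2t\le\rho(t+\rho)$. For small $t$, this forces $\rho\ge t/2\ge\frac13\|[u,v]\|^{1/2}$.
\end{rmk}

\end{document}
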